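\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\N}{{\mathbf N}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\A}{{\mathbf A}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\T}{{\mathcal T}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\Mod}{{\mathcal M}}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\pdeg}{pardeg}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Dol}{Dol}
\DeclareMathOperator{\Muk}{Muk}

\newtheorem{prop}{Proposition}[section]
\newtheorem{clm}[prop]{Claim}
\newtheorem{thm}[prop]{Theorem}
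\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rk}[prop]{Remark}
\newtheorem{construct}{Construction}

\title[Irregular Higgs bundles of arbitrary formal type]
{Irregular Higgs bundles of arbitrary formal type and sheaves on ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We identify the whole moduli stack of semistable irregular parabolic Higgs bundles on a smooth projective curve with a moduli stack of pure sheaves on a family of open ruled surfaces. The irregular parts may be ramified, the residues and the weights need not be generic, and the spectral curves are arbitrary. We show that the identification matches the natural Poisson structures, and we determine which surfaces occur.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Beauville, Narasimhan and Ramanan \cite{BNR}, a Higgs bundle on a smooth projective curve $C$ can be read as a sheaf on a curve in the cotangent bundle $T^*C$. If the Higgs field has poles with prescribed polar parts, the cotangent bundle has to be modified birationally over the poles. M.~Kontsevich and Y.~Soibelman outline such a modification in Section 8.3 of \cite{KS}. For semi-simple irregular parts, Sz.~Szab\'o \cite{Sz} proved an equivalence of categories for integral spectral curves, and a Poisson isomorphism between the open subsets of the moduli spaces where the spectral curve is smooth.

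Since then, correspondences for entire moduli spaces have been found for special polar parts. D.-E.~Diaconescu, R.~Donagi and T.~Pantev \cite{DDP} treat unramified polar parts whose eigenvalues are separated by their leading coefficients. With W.-Y.~Chuang and S.~Nawata \cite{CDDNP} they treat the ramified polar parts attached to $(\ell,k\ell-1)$ torus knots. For simple poles, J.~C.~Lee and S.~Lee \cite{LL1} let the eigenvalues of the residues collide, and ask whether the relative moduli space is isomorphic to a relative moduli space of sheaves. They construct a closed embedding, which is an isomorphism for generic eigenvalues and over integral curves; see \cite{LL2} for the relation with symplectic leaves. The Poisson structures on the two sides are compared in \cite{BBG} when no blow-up is made, and E.~Rains \cite{Ra} describes how Poisson moduli spaces of sheaves change under blow-ups. M.~Inaba and A.~Komyo \cite{IK} construct symplectic forms on Dolbeault spaces of generic ramified type.

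We remove the restrictions on both the polar part and the spectral curve. The local data are recorded by a \emph{formal type} over a parameter scheme $B$ (Definition \ref{def:type}). It consists of Puiseux polar parts, polynomials that annihilate the graded residues, and weights. A formal type is \emph{simple} if it prescribes the whole irregular part, of any ramification and any number of levels, and an eigenvalue of the residue on each graded piece. These eigenvalues may coincide.

\begin{thm}\label{thm:main}
For every formal type over $B$ and every $\mu\in\R$ there are a flat quasi-projective family $S\to B$ of Gorenstein surfaces, birational to $T^*C$ and with trivial dualising sheaf, and an $\R$-divisor $\beta$ on $S$, with the following properties.
\begin{enumerate}
\item The stack of semistable irregular parabolic Higgs bundles of this type and of slope $\mu$ is isomorphic over $B$ to the stack of $\beta$-semistable sheaves with proper support on the fibres of $S$. Stable objects correspond to stable objects.
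\item If the type is simple, then $S\to B$ is smooth and the isomorphism identifies the Atiyah--Bott form with the Mukai form at every stable point. It is thus a Poisson isomorphism of the entire moduli spaces of stable objects.
\item For any type, the sheaves of finite projective dimension correspond to the Higgs bundles with locally free graded pieces, and the two forms agree at all such stable points.
\end{enumerate}
\end{thm}

Theorems \ref{thm:BNR} and \ref{thm:Poisson} are the precise versions. Part (1) applies to all semistable good filtered Higgs bundles in the sense of T.~Mochizuki \cite{Mo}. Part (2) covers every Dolbeault space of stable such objects with fixed conjugacy classes of graded residues (Remark \ref{rk:orbits}). The theorem also holds over the whole parameter space $\C^{r\sum_i(m_i+1)}$ of \cite{Sz}, including the locus where leading coefficients collide (Remark \ref{rk:full-base}). For simple poles it gives a positive answer to the question of Lee and Lee.

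There is a converse, which shows that no further smooth surfaces are to be found.

\begin{thm}\label{thm:main-converse}
The surfaces attached to simple formal types are exactly the open symplectic leaves, mapping onto $C$, of the smooth projective Poisson surfaces that are Poisson birational over $C$ to $T^*C$. On such a leaf, let $\beta$ be an $\R$-divisor with non-integral degree on every reduced connected complete curve in a fibre. Then the stack of $\beta$-semistable sheaves is a stack of semistable irregular parabolic Higgs bundles.
\end{thm}

Two known ideas enter the proofs. Ramification is handled by a cyclic quotient of a surface glued from trivial affine line bundles, a construction from affine geometry due to Danielewski and Fieseler \cite{Fi,Du}. The parabolic structure is absorbed by a tilting equivalence of McKay type \cite{KV,VdB}, in a form close to the windows of \cite{HLS}. The McKay correspondence was applied to parabolic Higgs bundles by M.~Groechenig \cite{Gr}, and a link with resolutions of orbifolds is suggested in \cite{LL1}. We prove the versions that we need.

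Section \ref{sec:Higgs} contains the definitions. In Section \ref{sec:Y} we turn Higgs bundles into parabolic sheaves on a Poisson surface, and in Section \ref{sec:S} into ordinary sheaves on $S$. Section \ref{sec:Poisson} compares the Poisson structures, and Section \ref{sec:converse} proves the converse.

\section{Formal types and irregular parabolic Higgs bundles}\label{sec:Higgs}

\subsection{Formal types}

Let $C$ be a smooth complex projective curve of genus $g$. Fix distinct points $p_1,\dots,p_n$, with $n\geq1$, integers $m_i\geq0$, and rational functions $z_i$ that are local coordinates at $p_i$. Put
$$
D=\sum_i(m_i+1)p_i,\qquad C^\circ=C\setminus D,\qquad \lambda_i=z_i^{-m_i-1}\d z_i .
$$
Fix $N\geq 1$, let $s_i^N=z_i$, and let $\Gal\cong\Z/N$ act on $s_i$ by roots of unity. Parameter schemes are of finite type over $\C$. Let $B$ be a connected affine one.

\begin{defn}\label{def:type}
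A \emph{formal type} over $B$ consists of the following.
\begin{enumerate}
\item For each $i$, a non-empty finite $\Gal$-stable set $Q_i\subset s_i^{-1}\O(B)[s_i^{-1}]$, such that the leading coefficient of $q-q'$ is a unit for all $q\neq q'$ in $Q_i$.

For a $\Gal$-orbit $a\subset Q_i$ let $e_a$ be its cardinality and $q_a$ a representative, and put $t_a=s_i^{N/e_a}$ and $\tau_a=t_az_i^{m_i}$. Thus $t_a^{e_a}=z_i$ and $q_a\in\O(B)[t_a^{-1}]$.
\item For each orbit $a$, a non-empty finite ordered set $J_a$, and for each $j\in J_a$ a weight $\alpha_j\in[0,1)$ and a polynomial $x_j\in\O(B)[t_a][u]$, monic of positive degree in $u$. For $j\neq k$ in $J_a$ we require $\alpha_j\neq\alpha_k$, unless $(\tau_a,x_j,x_k)$ is the unit ideal.
\end{enumerate}
The type is \emph{simple} if all $m_i$ vanish and all $x_j$ have degree one.
\end{defn}

Over a point the condition on leading coefficients is empty. For $j\in J_a$ we write $e_j=e_a$ and
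$$
\delta_j=\Spec\O(B)[t_a,u]/(\tau_a,x_j).
$$

\subsection{Irregular parabolic Higgs bundles}

Let $T=\Spec R$ be a $B$-scheme, $\E$ a vector bundle on $C\times T$, and $\theta$ a section of $\End(\E)\otimes K_C$ over $C^\circ\times T$. We say that $(\E,\theta)$ has \emph{irregular part $Q$} if, for each $i$, the $z_i$-adic completion of $\E$ is a direct sum of $R[[t_a]]$-modules $\E^a$, indexed by the orbits $a\subset Q_i$, and
\begin{equation}\label{eq:local-form}
\theta=\bigoplus_a\,(q_a+u)\lambda_i ,
\end{equation}
where $u$ acts on $\E^a$ by an $R[[t_a]]$-linear endomorphism. The decomposition and the action of $t_a$ are unique, by Proposition \ref{prop:BNR-Y} below.

A \emph{parabolic structure} of the given type is, for each $a$, a decreasing left-continuous filtration $(\E^a_\alpha)_{\alpha\in\R}$ of $\E^a[t_a^{-1}]$ by $R[[t_a]][u]$-submodules such that
\begin{itemize}
\item $\E^a_0=\E^a$ and $\E^a_{\alpha+1}=\tau_a\E^a_\alpha$;
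\item in $[0,1)$ the filtration jumps only at the weights $\alpha_j$, $j\in J_a$;
\item for $\alpha\in[0,1)$ the quotient $\E^a_\alpha/\E^a_{\alpha+}$ is $R$-flat and is annihilated by the product of the $x_j$ with $j\in J_a$ and $\alpha_j=\alpha$.
\end{itemize}
Here $\alpha+$ is a number slightly larger than $\alpha$. By the Chinese remainder theorem the last quotient is a direct sum of $\O_{\delta_j}$-modules $\gr_j$, the \emph{graded pieces}. The $\E^a_\alpha$ are the completions of vector bundles $\E_\alpha\subset\E(*D)$. In families the rank is assumed to be positive.

Let $T$ be a point, and let $r_a$ be the rank of $\E^a$ over $\C[[t_a]]$. We set
\begin{equation}\label{eq:pardeg}
\pdeg\E=\deg\E+\sum_j\alpha_j\dim\gr_j+\sum_a\frac{e_a-1}2\,r_a ,
\end{equation}
and call $\pdeg\E/\rank\E$ the slope. By Proposition \ref{prop:BNR-Y}, a $\theta$-invariant subbundle $\E'$ again has irregular part $Q$. It carries the parabolic structure $\E_\alpha\cap\E'(*D)$. Stability and semistability are defined by comparing slopes in the usual way.

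Let us relate this to \cite{Mo}, using decreasing filtrations. A filtered Higgs bundle, with lattices $P_\gamma$ at $p_i$ satisfying $P_{\gamma+1}=z_iP_\gamma$, is \emph{good} if the following holds for some $N$. The pulled-back filtration $\widetilde P_\gamma=\sum_{k+N\gamma'\geq\gamma}s_i^kP_{\gamma'}$ splits formally as $\bigoplus_q\widetilde P^q_\gamma$, with $q\in s_i^{-1}\C[s_i^{-1}]$, and $\theta(z_i\partial_{z_i})-q$ preserves each $\widetilde P^q_\gamma$.

\begin{clm}
The formula $P_\gamma=\bigoplus_a\E^a_{e_a\gamma}$ turns an irregular parabolic Higgs bundle with all $m_i=0$ into a good filtered Higgs bundle of parabolic degree \eqref{eq:pardeg}. Every good filtered Higgs bundle is obtained in this way.
\end{clm}

\begin{proof}
On $\E^a\otimes_{\C[[z_i]]}\C((s_i))$ the operator $t_a\otimes s_i^{-N/e_a}$ has finite order, commutes with $\theta$ and preserves the pulled-back filtration. Its eigenspaces give the required splitting. A weight $\alpha_j$ contributes the weights $(\alpha_j+k)/e_j$, $0\leq k<e_j$, to $P_\bullet$. Their sum is $\alpha_j+(e_j-1)/2$, which gives the degree.

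Conversely, the summands of a good filtered Higgs bundle are sums of generalised eigenspaces of $\theta$, so $\Gal$ permutes them. Moreover $P_\gamma=(\widetilde P_{N\gamma})^{\Gal}$. Let $\E^a_\alpha$ be the part of $\widetilde P^{q_a}_{N\alpha/e_a}$ fixed by the stabiliser of $q_a$, and let the $x_j$ be the minimal polynomials of $u$ on the non-zero graded quotients.
\end{proof}

\begin{rk}\label{rk:full-base}
Positive $m_i$ allow the irregular part to degenerate. Take $Q_i=\{0\}$, and at each $p_i$ take $r$ distinct weights and $r$ polynomials $x_j=u-\nu_j(z_i)$ with $\deg\nu_j\leq m_i$. The coefficients of the $\nu_j$ range over $B=\C^{r\sum_i(m_i+1)}$. The objects are Higgs fields with values in $K_C(D)$, with a filtration of $\E|_D$ on whose graded pieces $\theta$ acts by $\nu_j\lambda_i$. Those whose graded pieces are free of rank one are the Higgs analogues of the connections of \cite{IS}. Every Higgs bundle of rank $r$ with semi-simple irregular part as in \cite{Sz} admits such a flag.
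\end{rk}

\section{The correspondence with parabolic sheaves}\label{sec:Y}

We first build a surface on which $t_a$ and $u$ are coordinates. Fix $i$ and drop it from the notation. Let $U$ be an affine neighbourhood of $p$, containing no other marked point, on which $z$ is regular and \'etale and vanishes only at $p$. Let $\widetilde U\to U$ be the cover $s^N=z$. Write the Liouville form of $T^*(U\setminus p)$ as $\zeta\lambda$.

For each $q\in Q$ take a chart $\widetilde U\times B\times\A^1$, with last coordinate $u_q$. Glue these charts over $s\neq0$ by $\zeta=q+u_q$, and call the result $\widetilde Y$. The group $\Gal$ acts on $\widetilde Y$, fixing $\zeta$ and permuting the charts.

\begin{clm}
The scheme $\widetilde Y$ is affine.
\end{clm}

\begin{proof}
For $q\in Q$ we construct a regular function $f_q$ on $\widetilde Y$ which, modulo $s$, is $1$ on the chart $q$ and $0$ on the others. We use induction on $|Q|$ and ignore the group action. If $|Q|=1$, take $f_q=1$. Otherwise let $k\geq1$ be the largest pole order of a difference $q-q'$. Let $Q'\subsetneq Q$ consist of $q$ and of the $q'$ for which this order is less than $k$.

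For $q'\notin Q'$ let $c$ be the leading coefficient of $q-q'$. The function $c^{-1}s^k(\zeta-q')$ is regular on all charts. Modulo $s$ it is $1$ on the charts of $Q'$ and $0$ on the chart $q'$. Let $h$ be the product of these functions over $q'\notin Q'$. The function $f'_q$ constructed for $Q'$ has poles of finite order on the other charts, so we may take $f_q=f'_qh^l$ with $l$ large.

Now $(1-\sum_qf_q)/s$ is regular, so $s$ and the $f_q$ generate the unit ideal of $\O(\widetilde Y)$. The non-vanishing locus of each is a principal open subset of one chart. Hence $\widetilde Y$ is affine \cite[Exercise II.2.17]{Ha}.
\end{proof}

\begin{construct}
Glue the affine quotients $\widetilde Y/\Gal$, one for each $i$, to $T^*C^\circ\times B$. We obtain an affine morphism of finite type $\rho:Y\to C\times B$.
\end{construct}

Taking invariants commutes with base change in characteristic zero. So for any $B$-scheme $T=\Spec R$ the $z_i$-adic completion of $\rho_*\O_{Y_T}$ is
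\begin{equation}\label{eq:completion}
\Big(\prod_{q\in Q_i}R[u_q][[s_i]]\Big)^{\Gal}=\prod_{a\subset Q_i}R[u][[t_a]],\qquad \zeta=q_a+u .
\end{equation}
In particular $Y$ is smooth over $B$. Its fibre over $p_i$ is $\sum_ae_aL_a$, where the $L_a=(t_a=0)$ are disjoint copies of $B\times\A^1$. The canonical two-form of $T^*C$ reads
$$
\omega=\d\zeta\wedge\lambda_i=e_a\,\frac{\d u\wedge\d t_a}{\tau_a}
$$
along $L_a$. Thus $Y$ is a family of Poisson surfaces whose degeneracy divisor $\Delta$ has equation $\tau_a$ along $L_a$. Each $\delta_j$ is a Cartier divisor on $\Delta$, finite and flat over $B$.

A \emph{parabolic sheaf} on $Y_T$ will mean a decreasing left-continuous family $(M_\alpha)_{\alpha\in\R}$ of quasi-coherent sheaves, with no non-zero sections supported on $\Delta$, subject to the following conditions. We have $M_{\alpha+1}=M_\alpha(-\Delta)$, the jumps in $[0,1)$ occur only at weights, and $M_\alpha/M_{\alpha+}$ is a sheaf on the scheme $\coprod_{\alpha_j=\alpha}\delta_j$ for $\alpha\in[0,1)$.

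\begin{prop}\label{prop:BNR-Y}
A meromorphic Higgs bundle has irregular part $Q$ if and only if the action of $\rho_*\O_{Y_T}$ on $\E(*D)$ defined by $\theta$ preserves $\E$. The decomposition in \eqref{eq:local-form} and the action of the $t_a$ are then unique. The functor $\rho_*$ is an equivalence from parabolic sheaves for which all $\rho_*M_\alpha$ are vector bundles to irregular parabolic Higgs bundles over $T$.
\end{prop}

\begin{proof}
Over $C^\circ$, a Higgs field is the same thing as an action of the functions on $T^*C^\circ$. If $\rho_*\O_{Y_T}$ preserves $\E$, then the completion of $\E$ is a module over \eqref{eq:completion}, and this is \eqref{eq:local-form}.

Conversely, \eqref{eq:local-form} makes the completion of $\E$ a module over \eqref{eq:completion}, with $\zeta\lambda_i$ acting as $\theta$. Hence $\rho_*\O_{Y_T}$ preserves the completion, and so it preserves $\E$. Uniqueness holds because $\rho_*\O_{Y_T}$ is dense in its completion.

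Since $\rho$ is affine, sheaves on $Y_T$ are $\rho_*\O_{Y_T}$-modules, and the two notions of parabolic structure are translations of each other. Flatness of $\E_\alpha/\E_{\alpha+}$ for all $\alpha$ is equivalent to local freeness of all $\E_\alpha$, because the inclusions are isomorphisms over $C^\circ\times T$.
\end{proof}

\section{The correspondence with pure sheaves}\label{sec:S}

\subsection{The spectral surface}

\begin{construct}\label{constr:S}
Blow up $Y$ along the $\delta_j$ one after another, following the order of each $J_a$. At every step the proper transform of $\Delta$ is isomorphic to $\Delta$, and the next $\delta_j$ is regarded as a subscheme of it. Finally remove the proper transform of $\Delta$. We obtain $\sigma:S\to Y$ and $\pi=\rho\circ\sigma$. Let $A_j$ be the pull-back to $S$ of the exceptional divisor of the blow-up of $\delta_j$.
\end{construct}

We need local equations. Restrict to a small affine open subset of $Y$ on which $\Delta=(\tau=0)$ and $\delta_j=(\tau=x_j=0)$. Discard the $\delta_j$ that miss it, and number the others $1,\dots,\ell$. After shrinking, their weights are distinct. If none is left, take $\ell=1$ and $x_1=1$.

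After $k$ blow-ups, the proper transform of $\Delta$ is the divisor $(v=0)$ in the chart
$$
V_k=(\tau=x_1\cdots x_kv)\subset Y\times\A^1 .
$$
Indeed, $(v,x_k)$ is a regular sequence on $V_{k-1}$, so its blow-up is covered by $V_k$ and by
\begin{equation}\label{eq:chart}
U_k=(\tau=x_1\cdots x_{k-1}v,\ \ x_k=vw)\subset Y\times\A^2 .
\end{equation}
Therefore $S=U_1\cup\dots\cup U_\ell$, and
\begin{equation}\label{eq:chain}
(U_1\cup\dots\cup U_k)\cap U_{k+1}=U_k\cap U_{k+1}=(w\neq0)\subset U_k .
\end{equation}
On $U_k$ the divisor $A_j$ has equation $x_j$ if $j<k$, has equation $v$ if $j=k$, and is empty if $j>k$. In particular $\sum_jA_j=\sigma^*\Delta$.

The two equations \eqref{eq:chart} form a regular sequence after any base change $T\to B$. Hence $S$ is a flat local complete intersection over $B$, and its formation commutes with base change. The Jacobian of these equations with respect to $(v,w)$ is $\pm\tau$. By adjunction, $\omega$ extends to a generator of the relative dualising sheaf. For a simple type we have blown up sections of smooth families, so $S\to B$ is smooth.

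\subsection{Parabolic sheaves as complexes on $S$}

For $\alpha\in\R$ put
$$
A(\alpha)=\sum_j\lceil\alpha-\alpha_j\rceil A_j ,
$$
so that $A(0)=0$ and $A(\alpha+1)=A(\alpha)+\sigma^*\Delta$. Fix a $B$-scheme $T$. Let $\T$ be the sum of the line bundles $\O(A(\alpha))$ on $S_T$ over all weights $\alpha$, and let $\Lambda=\sigma_*\mathcal End(\T)$. A right $\Lambda$-module $M$ has one component for each weight. We extend these to a family $(M_\alpha)_{\alpha\in\R}$ by left-continuity and by the rule $M_{\alpha+1}=M_\alpha(-\Delta)$. Define
$$
\Phi(F)=R\sigma_*(\T^\vee\otimes F),\qquad \Psi(M)=M\otimes^L_\Lambda\T .
$$
Thus $\Phi(F)_\alpha=R\sigma_*F(-A(\alpha))$. We write $\Phi^k$ for the cohomology of $\Phi$ in degree $k$.

\begin{prop}\label{prop:tilting}
\begin{enumerate}
\item On quasi-coherent sheaves, $\Phi^k=0$ for $k\neq0,1$.
\item The functors $\Phi$ and $\Psi$ are inverse equivalences of the quasi-coherent derived categories, and they commute with derived base change in $T$.
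\item The $\Lambda$-modules with no non-zero sections supported on $\Delta$ are exactly the parabolic sheaves.
\item For a $\Lambda$-module $M$, the complex $\Psi M$ has cohomology only in degrees $-1$ and $0$. If $M$ is a parabolic sheaf, then $\Psi M$ is a sheaf.
\end{enumerate}
\end{prop}

\begin{proof}
The statements are local on $Y_T$, so we use the charts above. By \eqref{eq:chain} and the Mayer--Vietoris sequence, the cohomology of a sheaf $F$ is computed by
\begin{equation}\label{eq:Cech}
\bigoplus_{k=1}^{\ell}F(U_k)\longrightarrow\bigoplus_{k=1}^{\ell-1}F(U_k\cap U_{k+1}).
\end{equation}
This proves (1).

\emph{Cohomology of line bundles.} Let $F=\O(\sum n_jA_j)$, where any two $n_j$ differ by at most $1$. We claim that $H^1(F)=0$ and that $H^0(F)$ is generated over $\O_Y$ by the functions
\begin{equation}\label{eq:generators}
\tau^{-c}\prod_jx_j^{\max(0,\,c-n_j)},\qquad c\in\Z .
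\end{equation}
First replace $Y_T$ by $\Spec\C[\tau,x_1,\dots,x_\ell]$. Then $U_k$ is an affine space with coordinates $v$, $w$ and $x_j$ for $j\neq k$, and \eqref{eq:Cech} splits according to the Laurent monomials $\tau^{-c}\prod x_j^{h_j}$. For such a monomial let $p$ be the largest $j$ with $h_j<0$, or $0$ if there is none. Let $p'$ be the smallest $j$ with $h_j-c+n_j<0$, or $\ell+1$ if there is none.

The monomial is a section over $U_k$ if and only if $p<k<p'$, and over $U_k\cap U_{k+1}$ if and only if $p\leq k<p'$. So it contributes to $H^0$ exactly when $(p,p')=(0,\ell+1)$, which gives \eqref{eq:generators}. It contributes to $H^1$ exactly when $1\leq p<p'\leq\ell$. In that case
$$
n_p\geq c-h_p\geq c+1,\qquad n_{p'}\leq c-h_{p'}-1\leq c-1,
$$
contrary to the assumption.

In general, \eqref{eq:Cech} is obtained from this special case by tensoring with $\O_{Y_T}$ over $\C[\tau,x_1,\dots,x_\ell]$. Its terms have no higher Tor against $\O_{Y_T}$, since the equations \eqref{eq:chart} form a regular sequence in both settings. So the short exact sequence formed by $H^0(F)$ and \eqref{eq:Cech} stays exact, and the claim follows. The same sequence shows that $H^0(F)$ is flat over $T$ and commutes with base change.

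The claim applies to $A(\alpha)-A(\alpha')$. Thus $\T$ has no higher self-extensions. In this case the exponent of $x_j$ in \eqref{eq:generators} is the number of points of $\alpha_j+\Z$ in $[\alpha,\alpha'+c)$. Hence, up to the identifications $\tau:M_\alpha\cong M_{\alpha+1}$, the algebra $\Lambda$ is generated over $\O_Y$ by the operators
\begin{equation}\label{eq:arrows}
\iota_j:M_{\alpha_j+}\to M_{\alpha_j},\qquad b_j:M_{\alpha_j}\to M_{\alpha_j+}
\end{equation}
given by the functions $1$ and $x_j$. Both composites of $\iota_j$ and $b_j$ equal $x_j$. The algebra $\Lambda$ embeds in $\Lambda[\tau^{-1}]$, which is a matrix algebra over $\O_Y[\tau^{-1}]$. A $\Lambda$-module without $\tau$-torsion is therefore a periodic family of submodules of one $\O_Y[\tau^{-1}]$-module with $x_jM_{\alpha_j}\subset M_{\alpha_j+}\subset M_{\alpha_j}$. This is (3).

\emph{Generation.} Suppose that $\Phi K=0$. Let $I\subset\Z^\ell$ be the set of $(n_j)$ with $R\Hom(\O(\sum n_jA_j),K)=0$. It is invariant under translation by $\mathbf 1=(1,\dots,1)$. Since the weights are distinct, it contains a monotone lattice path from $0$ to $\mathbf 1$.

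For $j<k$ the sections $x_j$ of $\O(-A_j)$ and $1$ of $\O(A_k)$ have no common zero. This gives an exact sequence
$$
0\to\O\to\O(-A_j)\oplus\O(A_k)\to\O(A_k-A_j)\to0 .
$$
So if three vertices of a unit square lie in $I$, then the fourth does too. Suppose that $I$ contains one monotone path from $\mathbf n$ to $\mathbf n+\mathbf 1$. Exchanging consecutive steps, we see that it contains all such paths. By periodicity it then contains such a path starting at $\mathbf n+\mathbf e$, for every standard basis vector $\mathbf e$. Hence $I=\Z^\ell$. Some combination of the $A_j$ is $\sigma$-ample, so $K=0$.

A vector bundle that generates the derived category and has no higher self-extensions induces an equivalence with the derived category of its endomorphism ring \cite[Section 4.3]{Ke}. Together with the flatness of $\Lambda$ and $\T$ over $T$, this gives (2).

Finally, for $K=\Psi M$ part (1) gives exact sequences
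$$
0\to\Phi^1H^{k-1}(K)\to H^k(M)\to\Phi^0H^k(K)\to0 .
$$
For $k\neq-1,0$ we get $\Phi H^k(K)=0$, and so $H^k(K)=0$. Also $\Phi^0H^{-1}(K)=0$. The submodule $\Phi^1H^{-1}(K)$ of $M$ is supported on $\Delta$, because $\sigma$ is an isomorphism away from $\Delta$. If $M$ is a parabolic sheaf, this submodule vanishes, and $H^{-1}(K)=0$.
\end{proof}

From now on we regard irregular parabolic Higgs bundles as $\Lambda$-modules.

\begin{clm}\label{clm:proper}
If $\E$ is an irregular parabolic Higgs bundle over $T$, then $\Psi\E$ is a coherent sheaf, flat over $T$, with support proper over $T$.
\end{clm}

\begin{proof}
It is a sheaf by Proposition \ref{prop:tilting}, and it is coherent because $\E$ is finitely generated. Its derived restriction to each fibre is again a sheaf, so it is flat.

Locally on $Y$, the function $y=x_1\cdots x_\ell/\tau$ defines a morphism from the iterated blow-up to $\PP^1$. Its polar divisor is the proper transform of $\Delta$. Hence $(\sigma,y):S\to Y\times\A^1$ is proper. The function $y$ is central in $\Lambda$, and it acts on the finite $\O_Y$-module $\E$. So a monic polynomial in $y$ annihilates $\E$, and therefore $\Psi\E$. The support of $\Psi\E$ is thus proper over the support of $\E$ in $Y_T$, which is finite over $C\times T$.
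\end{proof}

\subsection{Stability}

Let $F$ be a coherent sheaf with proper support on a fibre $S_b$. Its dimension is at most one. For a Cartier divisor $A$ put $A\cdot F=\chi(F)-\chi(F(-A))$. This is additive in both arguments, so it extends to $\R$-divisors and to complexes. Fix $\mu\in\R$ and $p_0\in C^\circ$, and set
\begin{equation}\label{eq:beta}
\beta=\sum_j\alpha_jA_j+\sum_a\frac{e_a-1}2\,\sigma^*L_a+(g-1-\mu)\,\pi^*p_0 ,
\end{equation}
and $\chi_\beta(F)=\chi(F)+\beta\cdot F$.

We call $F\neq0$ \emph{$\beta$-semistable} if $\chi_\beta(F)=0$ and $\chi_\beta(G)\leq0$ for all subsheaves $G$. It is \emph{$\beta$-stable} if the inequality is strict for $0\neq G\neq F$. Such sheaves are pure. This is twisted Gieseker stability \cite{MW} for any polarisation $H$, since the twisted slope $\chi_\beta(F)/(H\cdot F)$ is zero. Twisted stability with slope $c$ is the same notion for the divisor $\beta-cH$.

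\begin{clm}\label{clm:chi}
\begin{enumerate}
\item For an irregular parabolic Higgs bundle $\E$ we have $\chi_\beta(\Psi\E)=\pdeg\E-\mu\rank\E$.
\item Let $K$ be a bounded complex on $S_b$ with coherent, properly supported cohomology. If $\Phi K$ is a non-zero module of finite length, then $\chi_\beta(K)>0$.
\item For a coherent sheaf $F$ with proper support, $F'=\Psi\Phi^0F$ is a subsheaf of $F$. We have $\chi_\beta(F)\leq\chi_\beta(F')$, with equality only if $F'=F$.
\end{enumerate}
\end{clm}

\begin{proof}
For $F=\Psi\E$ we have $\chi(F(-A(\alpha)))=\chi(\E_\alpha)$. Hence $\sum\alpha_jA_j\cdot F=\sum\alpha_j\dim\gr_j$. The projection formula gives $\sigma^*L_a\cdot F=r_a$ and $\pi^*p_0\cdot F=\rank\E$. Now (1) is the Riemann--Roch formula.

In (2), the complex $K=\Psi\Phi K$ lies over finitely many points of $Y$. Divisors pulled back from $Y$, such as $\sum A_j$, therefore have degree zero on it. So
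$$
\chi_\beta(K)=\chi(K)-\sum_j(1-\alpha_j)A_j\cdot K=\int_0^1\chi\big(K(-A(\alpha))\big)\,\d\alpha .
$$
The integrand is the length of $(\Phi K)_\alpha$. It is non-negative, and positive on some interval.

For (3), consider the triangle $F'\to F\to F''$ with $F''=\Psi(\Phi^1F)[-1]$. By Proposition \ref{prop:tilting}(4), $F'$ lies in degrees $-1,0$ and $F''$ in degrees $0,1$. The long exact cohomology sequence shows that the triangle is a short exact sequence of sheaves. The module $\Phi^1F$ is coherent on $C$ and supported over $D$, so it has finite length. By (2), $\chi_\beta(F'')<0$ unless $F''=0$.
\end{proof}

\begin{thm}\label{thm:BNR}
For every formal type over $B$ and every $\mu\in\R$, the functors $\Psi$ and $\Phi$ are inverse isomorphisms between the following stacks over $B$:
\begin{enumerate}
\item semistable irregular parabolic Higgs bundles of this type and of slope $\mu$;
\item $\beta$-semistable sheaves on the fibres of $S\to B$, in flat families with proper support.
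\end{enumerate}
They preserve stability.
\end{thm}

\begin{proof}
We begin over a point $b\in B$. Let $F$ be $\beta$-semistable. Claim \ref{clm:chi}(3) gives $F'=F$, that is, $\Phi^1F=0$. Let $G\subset F$ be the largest subsheaf supported in finitely many fibres of $\pi$. Then $\Phi^0G$ is the $\O_C$-torsion of $\Phi^0F$. If it were non-zero, the subsheaf $\Psi\Phi^0G$ of $F$ would have positive $\chi_\beta$ by Claim \ref{clm:chi}(2). So all components of $\E=\Phi F$ are vector bundles on $C$. By Propositions \ref{prop:BNR-Y} and \ref{prop:tilting}(3), $\E$ is an irregular parabolic Higgs bundle. Its slope is $\mu$ by Claim \ref{clm:chi}(1).

Now let $\E$ be any irregular parabolic Higgs bundle of slope $\mu$, and $F=\Psi\E$. If $\E'$ is an invariant subbundle, then $\E'$ and $\E/\E'$ are parabolic sheaves, so $\Psi\E'$ is a subsheaf of $F$. By Claim \ref{clm:chi}(1), if $F$ is stable or semistable then so is $\E$.

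Conversely, let $G\subset F$ be any subsheaf, and let $\E'$ be the saturation of $\Phi^0G$ in $\E$. The module $\E'/\Phi^0G$ has finite length. Claim \ref{clm:chi} gives
$$
\chi_\beta(G)\leq\chi_\beta(\Psi\Phi^0G)\leq\chi_\beta(\Psi\E')=\pdeg\E'-\mu\rank\E',
$$
with equality throughout only if $G=\Psi\E'$. So if $\E$ is stable or semistable, then so is $F$.

It remains to treat families. Claim \ref{clm:proper} does this for $\Psi$. Let $F$ be a family as in (2) over $T$. Then $R\pi_*F(-A(\alpha))$ is a bounded complex with coherent cohomology on $C\times T$. By the first paragraph its derived restriction to each fibre is a vector bundle, so it is itself a vector bundle. Hence $\Phi F$ is an irregular parabolic Higgs bundle over $T$. The two functors are inverse to each other and commute with base change by Proposition \ref{prop:tilting}(2).
\end{proof}

\section{Comparison of the Poisson structures}\label{sec:Poisson}

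\subsection{The relative moduli space of sheaves}

A sheaf on $S_b$ is \emph{perfect} if it locally has finite projective dimension. This is automatic when $S_b$ is smooth.

\begin{clm}\label{clm:perfect}
The sheaf $F=\Psi\E$ on $S_b$ is perfect if and only if each $\gr_j$ is locally free on $\delta_j$.
\end{clm}

\begin{proof}
By \eqref{eq:chart}, $A_j$ is locally $\delta_j\times\A^1$ or a hypersurface $(vw=x_k)$ in $\delta_j\times\A^2$. So it is flat over $\delta_j$. The module $\gr_j$ is the derived direct image of $F(-A(\alpha_j))\otimes^L\O_{A_j}$. If $F$ is perfect, then $\gr_j$ has finite projective dimension over the Artinian scheme $\delta_j$, and is therefore locally free.

For the converse we complete $Y_b$ at a point of $\Delta$. By Weierstrass preparation we may keep only the factors of the $x_j$ that vanish there, and the weights are then distinct. The completed stalk $M$ of $\E$ is finite over $\C[[t]]$. The whole situation is obtained by flat base change from the ring $\C[[t]][u]$, over which we now work.

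Lift a basis of $\gr_j$ to elements $\epsilon_{jk}\in M_{\alpha_j}$. Then $M_\alpha$ has the $\C[[t]]$-basis
\begin{equation}\label{eq:basis}
\tau^{\lceil\alpha-\alpha_j\rceil}u^h\epsilon_{jk},\qquad 0\leq h<\deg x_j .
\end{equation}
Let $M'$ be the $\Lambda$-module with generators $\epsilon_{jk}$ and with one relation for each generator, namely the expression of $b_j\epsilon_{jk}\in M_{\alpha_j+}$ in this basis. Let $M''\subset M'$ be the $\C[[t]]$-span of the elements \eqref{eq:basis}.

It is stable under the $\iota_j$ and contains the $b_j\epsilon_{jk}$. So it contains $x_j\epsilon_{jk}=\iota_jb_j\epsilon_{jk}$, and it is stable under $u$ because $x_j$ is monic. It is also stable under $b_j$: the component $M''_{\alpha_j}$ is spanned by the $u^h\epsilon_{jk}$ and by $\iota_jM''_{\alpha_j+}$, and $b_j\iota_j=x_j$. Hence $M''=M'$, and $M'\to M$ is an isomorphism.

Tensoring this presentation with $\T$ exhibits $F$ as the cokernel of a map between vector bundles of equal rank. The map is injective since $F$ is a torsion sheaf on an integral scheme. So $F$ is perfect.
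\end{proof}

Fix integers $d_j\geq0$, not all zero. Let $\Mod_{\Dol}$ be the moduli space of stable irregular parabolic Higgs bundles of slope $\mu$ with $\gr_j$ locally free of rank $d_j$ on $\delta_j$. Assuming constant ranks loses nothing, since \'etale locally on $B$ we may factor $x_j$ without changing $S$. Let $\Mod_S$ be the corresponding moduli space of $\beta$-stable perfect sheaves. For a simple type, $\Mod_S$ consists of all $\beta$-stable sheaves with $A_j\cdot F=d_j$.

Stable sheaves have only scalar endomorphisms, and stability is open by the usual boundedness argument \cite[Proposition 2.3.1]{HL}. Thus $\Mod_S$ is an open subspace of the algebraic space of simple sheaves \cite{AK} on a projective completion of $S$ over $B$.

Let $c_j\in\O(B)$ be the coefficient of $z_i^{m_i}=t_a^{e_am_i}$ in the sum of the roots of $x_j$, and put $\varrho=\sum_jd_je_jc_j$. Modulo $\tau_a$, the trace of $u$ on $\E^a$ is the sum of its traces on the $\gr_j$. Also, the trace from $R[[t_a]]$ to $R[[z_i]]$ maps $(\tau_a)$ into $(z_i^{m_i+1})$. Hence $\varrho=\sum_i\res_{p_i}\tr\theta$ in any family. By the residue theorem, both moduli spaces lie over the subscheme $B_0=(\varrho=0)$.

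\begin{clm}\label{clm:smooth}
The morphism $\Mod_S\to B_0$ is smooth.
\end{clm}

\begin{proof}
Choose $j$ with $d_j>0$. Near a given point of $B$, enlarge $B$ by a parameter $c$ and replace $x_j(u)$ by $x_j(u-cz_i^{m_i})$. This adds a non-zero multiple of $c$ to $\varrho$. By base change we may therefore assume that $\varrho\notin\mathfrak m_b^2$.

For $F\in\Mod_S$ over $b$, Serre duality gives $\Ext^2(F,F)=\Hom(F,F)^\vee=\C$. So the complete local ring of $\Mod_S$ at $F$ is the quotient of a power series ring over $\widehat\O_{B,b}$ by a single element $f$ of the maximal ideal. We know that $f$ divides $\varrho$, which is not in the square of the maximal ideal. Hence $(f)=(\varrho)$.
\end{proof}

The relative tangent space at $F$ is $\Ext^1(F,F)$. The form $\omega$ and Serre duality give a trace $\Tr:\Ext^2(F,F)\to\C$, and the Mukai form \cite{Mu} is
$$
\Omega_{\Muk}(\xi,\xi')=\Tr(\xi\circ\xi').
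$$
By relative duality it is a regular non-degenerate relative two-form. It is closed on the fibres by a theorem of Brav and Dyckerhoff \cite{BD}: on a Gorenstein scheme of dimension $d$ with trivialised canonical bundle, the Serre pairing underlies a symplectic form of degree $2-d$ on the moduli of perfect complexes with proper support.

\subsection{The Dolbeault moduli space}

Fix $\E\in\Mod_{\Dol}$. Let $\mathfrak h_i$ be the algebra of endomorphisms of the completion of $\E$ at $p_i$ that preserve each $\E^a_\alpha$ and commute with the $t_a$. Let $\mathfrak n_i$ consist of the $\psi\lambda_i$, where $\psi\in\mathfrak h_i$ vanishes on all graded pieces. It is an $\mathfrak h_i$-bimodule. The trace computation above shows that
\begin{equation}\label{eq:no-residue}
\res_{p_i}\tr=0\quad\text{on }\mathfrak n_i .
\end{equation}

Consider an exact sequence $0\to\E'\to\mathcal V\to\E\to0$ of irregular parabolic Higgs bundles. A splitting of its completion at $p_i$ is \emph{adapted} if it respects the summands, the $t_a$ and the filtrations, and commutes with $u$ on the graded pieces. Adapted splittings exist. Indeed, split each $\gr_j\mathcal V\to\gr_j\E$ over $\O_{\delta_j}$, which is possible since the target is projective. Choose a $\C[[t_a]]$-basis of $\E^a$ lifting bases of the $\gr_j\E$ over $\C[t_a]/(\tau_a)$, and lift its members to the $\mathcal V^a_{\alpha_j}$ according to these splittings.

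A relative tangent vector $\xi$ is such an extension with $\E'=\E$. Choose an $\O$-linear splitting over the affine curve $C^\circ$ and an adapted splitting at each $p_i$. The off-diagonal entry of the Higgs field is then a section $\eta$ of $\End(\E)\otimes K_C$ over $C^\circ$, and an element $\eta_i\in\mathfrak n_i$ at $p_i$. The splittings differ by an endomorphism $\gamma_i$ over the punctured formal disc, and
$$
\eta_i-\eta=[\theta,\gamma_i].
$$
Thus $(\gamma_i,\eta,\eta_i)$ is a \v Cech cocycle of the deformation complex, whose differential is $[\theta,\cdot\,]$. Cup product, the trace and $H^1(C,K_C)=\C$ give the usual algebraic expression \cite{BR,Ma} of the Atiyah--Bott form:
\begin{equation}\label{eq:Dol}
\Omega_{\Dol}(\xi,\xi')=\sum_i\res_{p_i}\tr(\gamma_i\eta_i'-\eta\gamma_i').
\end{equation}
This does not depend on the splittings. Changing one over $C^\circ$ by $\varphi$ alters \eqref{eq:Dol} by the sum of the residues of $\pm\tr(\varphi\eta')$ or $\pm\tr(\eta\varphi)$, which is zero. Changing one at $p_i$ by $\varphi\in\mathfrak h_i$ alters it by the residue of $\pm\tr(\varphi\eta_i')$ or $\pm\tr(\eta_i\varphi)$, which vanishes by \eqref{eq:no-residue}.

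\begin{thm}\label{thm:Poisson}
The isomorphism $\Psi:\Mod_{\Dol}\to\Mod_S$ of smooth spaces over $B_0$ satisfies $\Psi^*\Omega_{\Muk}=\Omega_{\Dol}$, for a universal choice of the sign of $\Tr$. In particular, if $B_0$ is reduced, it is an isomorphism for the Poisson structures inverse to these relative symplectic forms.
\end{thm}

\begin{proof}
We express both forms as a residue at $p_0\in C^\circ$, near which $S_b$ is the cotangent bundle. Let $F=\Psi\E$, and let $\xi,\xi'\in\Ext^1(F,F)$. Put $F(p_0)=F\otimes\pi^*\O(p_0)$ and $G=F(p_0)/F$, and let $\partial\in\Ext^1(G,F)$ be the class of $F(p_0)$. An endomorphism of $\E$ that vanishes at $p_0$ is zero, so
$$
\Ext^2(F,F(p_0))=\Hom(F(p_0),F)^\vee=0 .
$$
Let $V$ be the extension with class $\xi$, and $V_1$ its push-out along $F\to F(p_0)$. By the last formula, $\xi'$ lifts to the class of an extension
$$
0\to V_1\to P\to F\to0 .
$$
We have $V_1/V=G$. Let $\kappa\in\Ext^1(F,G)$ be the class of $P/V$. The sheaf $V_1$ is an extension of $F\oplus G$ by $F$ with class $(\xi,\partial)$, and the class of $P$ maps to $(\xi',\kappa)\in\Ext^1(F,F\oplus G)$. Hence
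\begin{equation}\label{eq:move}
\xi\circ\xi'=-\partial\circ\kappa .
\end{equation}

\emph{The Higgs side.} The Higgs bundle $\Phi P$ is a successive extension of $\E(p_0)$, $\E$ and $\E$. Split it over $C^\circ$, compatibly with a splitting of $\Phi V$, and choose adapted splittings at the $p_i$. The Higgs field over $C^\circ$, the Higgs field at $p_i$ and the transition matrix are
$$
\Theta=\begin{pmatrix}\theta&\eta&\eta''\\0&\theta&\eta'\\0&0&\theta\end{pmatrix},\quad
\Theta_i=\begin{pmatrix}\theta&\eta_i&\eta_i''\\0&\theta&\eta_i'\\0&0&\theta\end{pmatrix},\quad
g_i=\begin{pmatrix}1&\gamma_i&\gamma_i''\\0&1&\gamma_i'\\0&0&1\end{pmatrix}.
$$
Here $\eta_i''\in\mathfrak n_i$, and $\eta''$ is regular on $C^\circ$ apart from at most a simple pole at $p_0$. The corner entry of $\Theta g_i=g_i\Theta_i$ gives
$$
\tr\eta''=\tr\eta_i''+\tr(\gamma_i\eta_i'-\eta\gamma_i').
$$
By \eqref{eq:no-residue} and the residue theorem,
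\begin{equation}\label{eq:Dol-p0}
\Omega_{\Dol}(\xi,\xi')=-\res_{p_0}\tr\eta'' .
\end{equation}

\emph{The sheaf side.} Take a coordinate $z$ at $p_0$, with Liouville form $\zeta\,\d z$. Write $\theta=\vartheta\,\d z$ and $\eta''=k\,\d z$. Near $\pi^{-1}(p_0)$ the sheaf $F$ is resolved by $\zeta-\vartheta:\pi^*\E\to\pi^*\E$. The matrix $\Theta$ shows that $\kappa$ is represented by the map $\pi^*\E\to G$ induced by $k$.

So $\partial\circ\kappa$ comes from a class supported on the finite set $Z=(z=\det(\zeta-\vartheta)=0)$. Compute this local cohomology with the open sets $(z\neq0)$ and $(\det(\zeta-\vartheta)\neq0)$. On the first, the class is given by $k$, viewed as an endomorphism of degree one of the resolution. On the second, $(\zeta-\vartheta)^{-1}$ contracts the resolution. The component of the cocycle on the intersection is therefore $\pm(\zeta-\vartheta)^{-1}k$, and its trace in $H^2_Z(\O)$ is represented by $\pm\tr((\zeta-\vartheta)^{-1}k)$.

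On classes supported at smooth points, $\Tr$ is the sum of the Grothendieck residues. Integrating first over a large circle in $\zeta$, we get
$$
\Tr(\partial\circ\kappa)=\pm\frac1{(2\pi\sqrt{-1})^2}\oint\!\!\oint\tr\big((\zeta-\vartheta)^{-1}k\big)\,\d\zeta\,\d z=\pm\res_{p_0}\tr\eta'' .
$$
The sign depends only on conventions. Comparing with \eqref{eq:move} and \eqref{eq:Dol-p0} finishes the proof.
\end{proof}

Theorems \ref{thm:BNR} and \ref{thm:Poisson} and Claim \ref{clm:perfect} prove Theorem \ref{thm:main}.

\begin{rk}\label{rk:orbits}
Simple types account for arbitrary conjugacy classes of graded residues, by the following standard device \cite{CB}. Let all $m_i=0$, and let $\prod_h(u-\nu_h)$ be the minimal polynomial of $u$ on a graded quotient. Refine the filtration by the images of the partial products, and give the new steps distinct weights close to the old one. Stable objects remain stable. Among flags with these dimensions, the conjugacy class is characterised by the open condition that each $u-\nu_h$ map one step onto the next. So the stable good filtered Higgs bundles with prescribed graded residues form an open subspace of a space $\Mod_{\Dol}$ of simple type.
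\end{rk}

\section{The converse correspondence}\label{sec:converse}

In this section $B$ is a point. A \emph{Poisson model} is a smooth projective surface $X$ over $C$, with a birational map to $T^*C$ over $C$, such that $\omega$ has no zeros on $X$. Its \emph{open leaf} $X^\circ$ is the complement of the poles of $\omega$. For $g\geq2$, every smooth projective surface ruled over $C$ with a non-zero Poisson structure is of this kind \cite[Section 2]{Ra}. A curve is \emph{vertical} if it lies in a fibre over $C$.

\begin{clm}\label{clm:completion}
The surface $S$ of a simple type is the open leaf of a Poisson model.
\end{clm}

\begin{proof}
Choose a smooth projective completion of $Y$ over $C$. Its boundary is a connected curve, because $Y$ minus a general fibre is an affine surface. Perform the blow-ups of Construction \ref{constr:S}. The boundary of $S$ is still connected, since the closure of each $L_a$ meets the boundary of $Y$. Contract vertical $(-1)$-curves of the boundary as long as possible, and call the result $X$.

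The boundary consists of a section $C_\infty$ and of vertical curves $\Gamma$. Since $S$ meets every fibre, the $\Gamma$ span a negative definite lattice. They satisfy $\Gamma^2\leq-2$, so $K_X\cdot\Gamma\geq0$. Write $\operatorname{div}\omega=-2C_\infty-W$, with $W$ a combination of the $\Gamma$. Then $W\cdot\Gamma\leq0$ for all $\Gamma$, strictly if $\Gamma$ meets $C_\infty$. Negative definiteness gives $W\geq0$. The same inequalities show that the support of $W$ contains each $\Gamma$ meeting $C_\infty$ or meeting that support. By connectedness it contains every $\Gamma$.
\end{proof}

We next classify the vertical curves of an open leaf. Let $\Gamma$ be a component of multiplicity $l$ of the fibre over a point with coordinate $z$, and write the Liouville form as $\zeta\,\d z/z$. At a general point of $\Gamma$ choose analytic coordinates $(s,y)$ with $z=s^l$, and expand $\zeta=\sum_k\zeta_k(y)s^k$. Then
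$$
\omega=l\sum_k\zeta_k'(y)\,s^{k-1}\,\d y\wedge\d s .
$$
Since $\omega$ is regular and non-zero, we have
\begin{equation}\label{eq:triple}
\zeta=q+\nu+\zeta_1(y)s+\cdots,\qquad q\in s^{-1}\C[s^{-1}],\quad\nu\in\C,\quad\zeta_1'\neq0 .
\end{equation}
As $\zeta_1$ is not constant, the order of $\sum_kf_k(s)(\zeta-q-\nu)^k$ along $\Gamma$ is $\min_k(k+\operatorname{ord}_sf_k)$. So the valuation defined by $\Gamma$ depends only on the triple $(a,\nu,l)$, where $a$ is the Galois orbit of the Puiseux polynomial $q$. Note that $e_a$ divides $l$.

For a simple type, let $j_1<\dots<j_k$ be the indices in $J_a$ with $\delta_j=(u=\nu)$. Over this point of $L_a$, the surface $S$ contains a chain of complete $(-2)$-curves $A_{j_h}-A_{j_{h+1}}$, $1\leq h<k$, followed by the affine line $A_{j_k}$. By \eqref{eq:chart}, their triples are $(a,\nu,he_a)$ for $h=1,\dots,k$. There are no other vertical curves over the marked points.

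\begin{proof}[Proof of Theorem \ref{thm:main-converse}]
One inclusion is Claim \ref{clm:completion}. Let $X$ be a Poisson model such that $X^\circ$ maps onto $C$. Mark a non-empty finite set of points outside which $X^\circ$ equals $T^*C$. Let $Q_i$ be the union of the orbits $a$ that occur in \eqref{eq:triple} over $p_i$. For each pair $(a,\nu)$ that occurs, let $ke_a$ be the largest multiplicity with which it occurs, and include the polynomial $u-\nu$ in the type $k$ times. Let $S$ be the resulting surface, which does not depend on the weights. Let $X'$ be a Poisson model with open leaf $S$. As valuations, all curves of $X^\circ$ are curves of $S$. All curves of $S$, except possibly some vertical $(-2)$-curves, are curves of $X^\circ$.

The birational maps $X^\circ\dashrightarrow X'$ and $S\dashrightarrow X$ are morphisms. Otherwise some curve of the target would be an exceptional divisor over a point of the source, and $\omega$ would vanish along it. The first morphism contracts no curve, so it is an open immersion, and $X^\circ\subset S$.

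Let $f$ be the second morphism, and $W$ its ramification divisor. It is a combination of vertical $(-2)$-curves contracted by $f$. From $0=K_S=f^*K_X+W$ we get $W^2=0$, and so $W=0$ by negative definiteness. Thus $f$ is an open immersion too, and $S=X^\circ$.

Now let $\beta$ be an $\R$-divisor as in the theorem. The generic fibre of $\pi$ is an affine line, so the Picard group of $S$ is generated by vertical curves. Hence $\beta$ is numerically equivalent to $\sum_j\beta_jA_j+\beta_0\,\pi^*p_0$ for some real numbers $\beta_j$ and $\beta_0$. Write
$$
\beta_j=\alpha_j+\frac{e_j-1}2+n_j,\qquad \beta_0=g-1-\mu,
$$
with $\alpha_j\in[0,1)$ and $n_j\in\Z$. If $j<k$ and $\delta_j=\delta_k$, then $A_j-A_k$ is a reduced connected complete vertical curve, on which $\beta$ has degree $\beta_k-\beta_j$. By hypothesis this is not an integer, so $\alpha_j\neq\alpha_k$. We have thus defined a simple formal type.

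Since $\sigma^*L_a=\sum_{j\in J_a}A_j$, its divisor \eqref{eq:beta} is numerically equivalent to $\beta-\sum n_jA_j$. By Theorem \ref{thm:BNR}, the functor $F\mapsto\Phi(F(\sum n_jA_j))$ identifies the $\beta$-semistable sheaves with the semistable irregular parabolic Higgs bundles of this type and of slope $\mu$.
\end{proof}

\end{document}
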